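\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,xcolor,natbib,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Rfn}{\mathsf{Rfn}}
\newcommand{\Tar}{\mathsf{Tar}}
\newcommand{\dep}{\mathsf{dp}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\nn}{{\sim}}

\title[Rosser sentences, one or many]{Rosser sentences, one or many\\
{\footnotesize The Guaspari--Solovay Problem and the Choice of a G\"odel Numbering}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guaspari and Solovay asked whether all Rosser sentences for the usual proof predicate of Peano arithmetic are provably equivalent. We show that the answer depends on the G\"odel numbering, even if a textbook Hilbert calculus is fixed and the numbering is required to be monotonic, of linear size and polynomial-time computable in both directions. The positional coding of sequences yields inequivalent Rosser sentences as soon as the symbol number of negation is large enough. For a second numbering, which we construct by self-reference, all Rosser sentences are equivalent. The question for the particular numberings of Kleene and Shoenfield remains open.
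\end{abstract}

\maketitle

\section{Introduction}

It is customary to speak of \emph{the} G\"odel sentence of Peano arithmetic, $\PA$, and with good reason: all sentences asserting their own unprovability are provably equivalent. A Rosser sentence asserts that any proof of it is preceded by a proof of its negation \citep{Rosser}. Are all Rosser sentences provably equivalent as well? To give this question a definite meaning, we have to choose
\begin{enumerate}[i.]
\item a calculus for $\PA$,
\item a G\"odel numbering of its formul{\ae} and derivations,
\item a proof predicate.
\end{enumerate}
Given (i) and (ii), the obvious choice for (iii) is the relation ``$y$ codes a derivation whose last line has code $x$''. We call it the \emph{usual} proof predicate. The classical result on the question is obtained by departing from this choice.

\begin{theorem}[\citealp{GS}]
Among the $\Sigma_1$ provability predicates for $\PA$ that satisfy the derivability conditions, some have only one Rosser sentence up to provable equivalence and some have more than one.
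\end{theorem}

These predicates come from enumerations of theorems defined by the recursion theorem. On meeting a suitable proof, such an enumeration stops following the derivations of the calculus and lists formul{\ae} in a prearranged order. See \citep[Chapter~6]{Smorynski} for an exposition, and \citep{Shavrukov} and \citep{Blanck} for further constructions of this kind. Guaspari and Solovay left the case of the usual proof predicate open. \citet{Solovay} later raised it again. He stressed that their constructions give no information about natural Rosser sentences and that he had no definition of ``natural'', and he proposed the formalisms of \citet{Kleene} and \citet{Shoenfield} as test cases.

In this paper we take a textbook Hilbert calculus for (i) and the usual predicate for (iii), so that only the numbering is left to vary. We call a numbering \emph{admissible} if proper parts get smaller codes than wholes, coding and decoding take polynomial time, and the length of a code is proportional to the length of the coded string. Our main result is as follows.

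\begin{theorem}\label{thm:main}
Consider the usual proof predicate for Mendelson's calculus for $\PA$.
\begin{enumerate}[a.]
\item Let strings be numbered by the positional coding of their sequences of symbol numbers. This numbering is admissible. If the symbol number of $\neg$ is sufficiently large, it has two Rosser sentences which are not provably equivalent.
\item There is an admissible numbering for which all Rosser sentences are provably equivalent.
\end{enumerate}
\end{theorem}

The numbering in (a) is a general-purpose coding of sequences \citep[Chapter~3]{Mat}: a sequence is read as a numeral in a base exceeding its entries. Its definition involves neither self-reference nor the notion of proof, and we adjust only one symbol number. Together, (a) and (b) show that the Guaspari--Solovay question has no answer that holds for all admissible numberings. We do not decide Solovay's two test cases.

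Part (a) also bears on the question of \citet{KT} whether Rosser provability is provably closed under modus ponens. Purpose-built predicates give both answers \citep{GS,BM,Arai}. For G\"odel's proof predicate, \citet{Montagna} showed that the version which quantifies over all formul{\ae} inside $\PA$ is unprovable; see \citep[Section~3]{Kurahashi} for a survey. We show that for the numbering in (a) a single instance is already unprovable.

In Section~\ref{sec:refl}, we show that $\PA$ proves reflection for derivations of length $n$ by a derivation of length $O(n)$. The method is that of \citet{Pudlak86,Pudlak87}. Both parts of Theorem~\ref{thm:main} depend on the bound being linear, since admissible numberings can change lengths only by a constant factor.

In Section~\ref{sec:many}, we prove (a). Every sentence has an equivalent which can be derived from a contradiction without the letter $\neg$, whereas every refutation contains that letter. The positional coding therefore favours proofs of such a sentence over its refutations by a constant factor. We show that uniqueness fails once this factor is large compared with the cost of reflection.

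In Section~\ref{sec:one}, we prove (b). We follow Guaspari and Solovay in letting the first derivation that decides a Rosser sentence determine the order for all the others. In our setting, however, the items to be ordered must be actual derivations, at most a constant factor longer than the first one. We obtain them by a bounded form of L\"ob's theorem.

\section{Technical Preliminaries}

We first fix the calculus, the class of numberings and our conventions on lengths.

\subsection{Language and Calculus}

Our alphabet consists of thirteen letters, in this order:
\[ \vv \quad {}' \quad \zero \quad \Su \quad + \quad \times \quad = \quad ( \quad ) \quad \to \quad \forall \quad ; \quad \neg \]
Variables, terms and formul{\ae} are given by:
\begin{itemize}
\item $x ::= \vv \mid x'$
\item $t ::= x \mid \zero \mid \Su t \mid (t+t) \mid (t\times t)$
\item $A ::= t=t \mid \neg A \mid (A\to A) \mid \forall x A$
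\end{itemize}
The other logical symbols are abbreviations, and $\bot$ stands for $\zero=\Su\zero$. We use the system of \citet{Mendelson}. Its rules are modus ponens and generalisation, and its schemes are:
\begin{itemize}
\item[A1.] $A\to(B\to A)$
\item[A2.] $(A\to(B\to D))\to((A\to B)\to(A\to D))$
\item[A3.] $(\neg B\to\neg A)\to((\neg B\to A)\to B)$
\item[A4.] $\forall xA\to A[x:=t]$, where $t$ is free for $x$ in $A$
\item[A5.] $\forall x(A\to B)\to(A\to\forall xB)$, where $x$ is not free in $A$
\item[Ind.] $A[x:=\zero]\to(\forall x(A\to A[x:=\Su x])\to\forall xA)$
\end{itemize}
There are eight further \emph{basic axioms}, in which $x,y,z$ stand for $\vv,\vv',\vv''$:
\begin{gather*}
x=y\to(x=z\to y=z),\qquad x=y\to\Su x=\Su y,\qquad \neg\,\zero=\Su x,\\
\Su x=\Su y\to x=y,\qquad x+\zero=x,\qquad x+\Su y=\Su(x+y),\\
x\times\zero=\zero,\qquad x\times\Su y=(x\times y)+x.
\end{gather*}
A \emph{derivation} of $A_k$ is a string ${;}A_1{;}\cdots{;}A_k{;}$ in which each line $A_i$ is an axiom or follows from earlier lines by a rule. The \emph{length} $|w|$ of a string $w$ is its number of letters. We write $\Box_nA$ for ``$A$ has a derivation of length at most $n$''. We use the soundness of $\PA$ freely.

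\subsection{G\"odel Numberings}

Let $\mathfrak g(w)$ be the position of $w$, counted from $0$, when strings are listed by length and then alphabetically. \emph{We identify each string with its $\mathfrak g$-code.} Thus $<$ orders strings, and for non-empty $w$ we have
\[ |w|\leq 13^{|w|-1}\leq w<13^{|w|+1}. \]

\begin{definition}
An injective function $\xi$ from non-empty strings to numbers is an \emph{admissible numbering} if the following hold, verifiably in $\PA$.
\begin{enumerate}[N1.]
\item If $u$ is a proper sub-string of $w$, then $\xi(u)<\xi(w)$.
\item The function $\xi$, its range and its inverse are polynomial-time computable.
\item The binary length of $\xi(w)$ lies between two positive constant multiples of $|w|$.
\end{enumerate}
\end{definition}

Condition N1 is monotonicity for the sub-string relation, and N2 implies polynomial-time adequacy, both in the sense of \citet{GV}.

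\subsection{Rosser Sentences}

Given $\xi$, we say that $u$ \emph{precedes} $w$ if $\xi(u)<\xi(w)$. The Rosser predicate of the usual proof predicate is the $\Sigma_1$-formula
\[ \R(A):\quad\text{some derivation of $A$ precedes all derivations of $\neg A$.} \]
A \emph{Rosser sentence} for $\xi$ is a sentence $\rho$ with $\PA\vdash\rho\leftrightarrow\neg\R(\rho)$. Since $\PA$ verifies the translation between $\xi$ and $\mathfrak g$, it does not matter which of the two codes is used to name $\rho$ here. By Rosser's argument, every Rosser sentence is true and independent of $\PA$.

\subsection{Short Derivations}

Let $\lambda(n)$ be the binary length of $n$. We write $\overline n$ for the dyadic numeral of $n$, a closed term of length $O(\lambda(n))$. In an expression such as $\Box_kF(n)$, the formula said to be derivable is $F(\overline n)$. We use the following well-known form of provable $\Sigma_1$-completeness; see \citep[Chapter~7]{Buss}, \citep{WP} and \citep[Section~6]{Pudlak98}.

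\begin{lemma}\label{lem:compl}
Let $P$ formalise a relation given by an algorithm with a polynomial clock. There is a polynomial $q$ such that $\PA$ proves: if $P(x_1,\dots,x_r)$, then $\Box_lP(x_1,\dots,x_r)$ for $l=q(\lambda(x_1)+\dots+\lambda(x_r))$.
\end{lemma}

A constant is \emph{absolute} if it depends only on the calculus. ``For large $n$'' means for all $n$ above some standard threshold. This threshold may depend on the numbering and on the fixed formul{\ae} and theorems under discussion.

A length is \emph{negligible} if it is bounded by a fixed polynomial in $\lambda(n)$. It takes only negligibly many letters to instantiate a fixed theorem at numbers of size $O(n)$, to verify polynomial-time side conditions on these numbers such as $k=2n$, and to apply a fixed logical inference to the results. Put
\[ h(n):=2^{\lfloor\lambda(n)^{1/3}\rfloor},\qquad s(n):=2^{\lfloor\lambda(n)^{1/2}\rfloor}. \]
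For each polynomial $q$, $\PA$ proves that $q(\lambda(n))\leq h(n)$, $q(h(n))\leq s(n)$ and $q(s(n))\leq n$ for large $n$.

Let $F$ be a fixed formula and let $f$ be $h$ or $s$. We may apply Lemma~\ref{lem:compl} to ``$w$ is a derivation of $F(\overline n)$ of length at most $f(n)$'' and then quantify over $w$. So $\PA$ proves:
\begin{equation}\tag{$\ast$}\label{eq:star}
\text{if $\Box_{f(n)}F(n)$, then this fact has a derivation of length polynomial in $f(n)$.}
\end{equation}

The next lemma is a version of the parametric bounded L\"ob theorem of \citet{Critch}. The same diagonalisation underlies the lower bound in \citep{Pudlak86}.

\begin{lemma}\label{lem:lob}
Suppose $\PA$ proves that $\Box_{s(n)}I(n)\to I(n)$ for large $n$. Then $\PA\vdash I(\overline n)$ for all sufficiently large $n\in\omega$.
\end{lemma}

\begin{proof}
Choose $G$ with $\PA\vdash G(n)\leftrightarrow(\Box_{h(n)}G(n)\to I(n))$. We reason in $\PA$, with $n$ large. Suppose $\Box_{h(n)}G(n)$. By \eqref{eq:star} and the instance of the equivalence at $\overline n$, the sentence $I(\overline n)$ has a derivation of length polynomial in $h(n)$. So $\Box_{s(n)}I(n)$, and hence $I(n)$.

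Thus $\PA$ proves that $G(n)$ holds for large $n$. Instantiating this theorem gives derivations of $G(\overline n)$ of negligible length. For large $n\in\omega$, the sentence $\Box_{h(n)}G(n)$ is therefore true, and so provable. Hence $\PA\vdash I(\overline n)$.
\end{proof}

\section{Reflection at Linear Cost}\label{sec:refl}

For a formula $F$ with at most $x$ free, let $\Rfn_F(n)$ be $\forall x\,(\Box_nF(x)\to F(x))$. This section is devoted to the following bound.

\begin{theorem}\label{thm:refl}
There is an absolute constant $C$ such that, for every $F$, $\PA$ proves that $\Box_{Cn}\Rfn_F(n)$ for large $n$.
\end{theorem}

\citet{Pudlak86} gave polynomial upper bounds for finite consistency statements by means of short partial truth definitions. For finitely axiomatised sequential theories he obtained a linear bound, using that a proof of length $n$ needs only formul{\ae} of depth $O(\sqrt n)$; see \citep{Pudlak87,Pudlak98} and, for bounds on depth, also \citep{Krajicek}. We follow this plan. We give the details because we need the induction scheme, verifiability in $\PA$, and a constant independent of $F$.

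\subsection{Shallow Derivations}

The \emph{depth} $\dep(A)$ is the height of the tree of sub-formul{\ae} of $A$, where atomic formul{\ae} have depth $0$.

\begin{lemma}[in $\PA$]\label{lem:depth}
If $\Box_nB$, then $B$ has a derivation all of whose lines have depth at most $16\sqrt n+\dep(B)$.
\end{lemma}

\begin{proof}
Take a derivation of length at most $n$. Call an occurrence of a sub-formula \emph{active} if it is at most three steps below the root of its line. Each line has at most $15$ active occurrences. Let $Z$ consist of the positive numbers which are at most $\dep(B)$ or are depths of active occurrences. An occurrence of depth greater than $\sqrt n$ lies in a line of length greater than $\sqrt n$, and there are at most $\sqrt n$ such lines. So $Z$ has at most $\dep(B)+\sqrt n+15\sqrt n$ elements.

We define $A^\circ$ by recursion. If $A$ is atomic, then $A^\circ:=A$. If $\dep(A)\in Z$, the operation commutes with the main connective or quantifier of $A$. Otherwise $A^\circ$ is $\zero=\zero$. The non-atomic nodes on a branch of $A^\circ$ come from nodes of $A$ with distinct depths in $Z$. So $\dep(A^\circ)$ is at most the size of $Z$.

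Substitution of terms does not change depths, so $(A[x:=t])^\circ=A^\circ[x:=t]$. The side conditions of A4 and A5 are preserved, since we only replace sub-formul{\ae} by a sentence. Every connective or quantifier displayed in an axiom or rule heads an active occurrence and is therefore retained. Hence applying the operation to every line yields a derivation of $B^\circ=B$.
\end{proof}

\subsection{Truth Definitions}

Let $\PA(X)$ be $\PA$ with a new unary predicate $X$, with all schemes extended to the new language, and with the axiom $\vv=\vv'\to(X\vv\to X\vv')$. Let $z$ be a variable other than $\vv,\vv',\vv''$. Suppose that $z$ is the only free variable of $T$ and does not occur in $\Psi$. We write $\Psi[T]$ for the result of replacing each $Xt$ in $\Psi$ by $\forall z\,(z=t\to T)$.

\begin{lemma}\label{lem:subst}
Suppose $\PA(X)\vdash\Psi$, and $z$ does not occur in $\Psi$. There is a constant $a$ such that $\PA$ proves $\Box_{a|T|}\Psi[T]$ for all arithmetical $T$ whose only free variable is $z$.
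\end{lemma}

\begin{proof}
Fix a derivation of $\Psi$. After renaming, we may assume that $z$ does not occur in it. Apply the replacement to each line. It preserves free variables and commutes with the substitutions that occur. So it preserves the rules and all axioms except the equality axiom for $X$. That axiom becomes
\[ \vv=\vv'\to(\forall z\,(z=\vv\to T)\to\forall z\,(z=\vv'\to T)), \]
which has a derivation with a fixed number of lines of length $O(|T|)$.
\end{proof}

A \emph{claim} is a triple $\langle i,A,\alpha\rangle$, read as ``$A$ has truth value $i\in\{0,1\}$ under the assignment $\alpha$''. Assignments are finite sequences, extended by zeros. To each claim we attach its \emph{reasons}, and each reason has a set of claims as \emph{premises}.
\begin{itemize}
\item A correct claim about an atomic formula has one reason, without premises. An incorrect one has no reason.
\item $\langle i,\neg A,\alpha\rangle$ has one reason, with premise $\langle 1-i,A,\alpha\rangle$.
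\item $\langle 1,A\to B,\alpha\rangle$ has one reason with premise $\langle 0,A,\alpha\rangle$ and one with premise $\langle 1,B,\alpha\rangle$. The claim $\langle 0,A\to B,\alpha\rangle$ has one reason, with premises $\langle 1,A,\alpha\rangle$ and $\langle 0,B,\alpha\rangle$.
\item $\langle 1,\forall xA,\alpha\rangle$ has one reason, whose premises are all $\langle 1,A,\alpha[x:=m]\rangle$. The claim $\langle 0,\forall xA,\alpha\rangle$ has, for each $m$, a reason with premise $\langle 0,A,\alpha[x:=m]\rangle$.
\end{itemize}
We code a reason by its claim together with an index, and we put
\[ \Phi(p):=\exists u\,\bigl(u\text{ is a reason for }p\wedge\forall q\,(q\text{ is a premise of }u\to Xq)\bigr). \]
Note that $X$ occurs just once in $\Phi$. Let $\Tar(y)$ say that, for all $A$ of depth less than $y$ and all $\alpha$, exactly one of $X\langle 0,A,\alpha\rangle$ and $X\langle 1,A,\alpha\rangle$ holds, and the value so determined obeys Tarski's clause for $A$.

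Choose variables $z_0,z_1$ which occur neither in $\Phi$, nor in $\Tar$, nor in the basic axioms. We define arithmetical formul{\ae} $T_k$, each with the single free variable $z_{k\bmod 2}$:
\[ T_0:=(z_0=z_0),\qquad T_{k+1}:=\Phi(z_{(k+1)\bmod 2})[T_k]. \]
Clearly $|T_k|=O(k+1)$.

\begin{lemma}[in $\PA$]\label{lem:truth}
For $d\geq1$, the sentence $\Tar(\overline d)[T_d]$ has a derivation of length $O(d^2)$, with an absolute constant.
\end{lemma}

\begin{proof}
We first reason in $\PA(X)$, assuming $\Tar(y)$. If $\dep(A)\leq y$, then $\Phi\langle i,A,\alpha\rangle$ holds just when $i$ is the value which Tarski's clause computes from the $X$-values of the immediate sub-formul{\ae}. In particular, $\Phi$ agrees with $X$ below depth $y$. So $\Phi$ obeys the clauses below depth $y+1$. Thus, for $j=0,1$,
\[ \PA(X)\vdash\forall y\,\forall y'\,\bigl(y'=\Su y\wedge\Tar(y)\to\Tar(y')[\Phi(z_j)]\bigr). \]
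The variable $z_{1-j}$ does not occur in this sentence.

Take $j=(k+1)\bmod2$ and apply Lemma~\ref{lem:subst} with $T_k$. We have $\Tar[\Phi(z_j)][T_k]=\Tar[T_{k+1}]$. By Lemma~\ref{lem:compl}, the equation $\overline{k+1}=\Su\overline k$ has a derivation of length $O(k+1)$. So $O(k+1)$ further letters lead from $\Tar(\overline k)[T_k]$ to $\Tar(\overline{k+1})[T_{k+1}]$. Since $\Tar(\zero)[T_0]$ is provable, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
We reason in $\PA(X)$, assuming $\Tar(y)$. The usual soundness proof shows that a derivation whose lines have depth less than $y$ has only lines of $X$-value $1$ under all assignments. For the instances of Ind we use induction on a formula containing $X$. Moreover, if $\dep(F)<y$, then finitely many of Tarski's clauses show that $F(\overline x)$ has value $1$ iff $F(x)$. By Lemma~\ref{lem:depth},
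\[ \PA(X)\vdash\forall y\,\forall n\,\bigl(\Tar(y)\wedge16\sqrt n+\dep(F)<y\to\Rfn_F(n)\bigr). \]

Now we reason in $\PA$. Let $n$ be large and $d:=\lceil17\sqrt n\rceil$. Apply Lemma~\ref{lem:subst} to the displayed sentence and $T_d$, and instantiate at $\overline d$ and $\overline n$. Including the verification of the inequality, this costs $O(\sqrt n)$ letters, with a constant depending on $F$. So it costs at most $n$ letters. Lemma~\ref{lem:truth} supplies the remaining premise with $O(n)$ letters and an absolute constant.
\end{proof}

\section{A Positional Numbering with Inequivalent Rosser Sentences}\label{sec:many}

Give the first twelve letters the symbol numbers $1,\dots,12$, and give $\neg$ a symbol number $c\geq13$. If the symbol numbers of $w$ are $a_0,\dots,a_{k-1}$, we put
\[ b:=1+\max_ia_i,\qquad a:=\sum_{i<k}a_ib^i,\qquad \mathfrak p_c(w):=\langle a,b\rangle, \]
where $\langle a,b\rangle$ is the Cantor pair. This is the positional code in the least possible base. The length need not be recorded, since no digit is zero.

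\subsection{Bias}

The only feature of $\mathfrak p_c$ that matters for us is the following.

\begin{definition}
A numbering is \emph{$M$-biased} if $\PA$ proves the following for all derivations $u$ and $w$ such that $u$ contains $\neg$ and precedes $w$.
\begin{enumerate}[B1.]
\item $|u|\leq6|w|$.
\item If $w$ does not contain $\neg$, then $M|u|\leq|w|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pos}
The numbering $\mathfrak p_c$ is admissible. If $c\geq2^{20M}$, it is $M$-biased.
\end{lemma}

\begin{proof}
We have $b^{k-1}\leq a<b^k$ and $a\leq\langle a,b\rangle<(a+b+1)^2$. Hence
\[ b^{k-1}\leq\mathfrak p_c(w)<4b^{2k}. \]
This gives N3, and N2 is clear. A proper sub-string has a smaller $a$ and no greater $b$, which gives N1.

If the derivation $u$ contains $\neg$, then $\mathfrak p_c(u)\geq(c+1)^{|u|/2}$. Every $w$ satisfies $\mathfrak p_c(w)<(c+1)^{3|w|}$, which gives B1. If $w$ does not contain $\neg$, then $\mathfrak p_c(w)<4\cdot13^{2|w|}\leq2^{10|w|}$, which gives B2.
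\end{proof}

\begin{example}\label{ex:repeat}
Let $\mathfrak g_M(w):=\mathfrak g(w\cdots w)$, with $M$ copies of $w$, if $w$ contains both a semicolon and $\neg$. Let $\mathfrak g_M(w):=\mathfrak g(w)$ otherwise. This numbering is also admissible and $M$-biased, and it agrees with $\mathfrak g$ on all terms and formul{\ae}.
\end{example}

\subsection{Derivations without Negation}

We use the translation of \citet{Kolmogorov}. Write $\nn A$ for $A\to\bot$, and define
\begin{align*}
(t=t')^\ast&:=\nn\nn\,t=t', & (\neg A)^\ast&:=\nn A^\ast,\\
(A\to B)^\ast&:=\nn\nn(A^\ast\to B^\ast), & (\forall xA)^\ast&:=\nn\nn\forall xA^\ast.
\end{align*}
Let $H:=\forall\vv\,\nn\,\zero=\Su\vv$ and $A^+:=(H\to A^\ast)$. Then $A^+$ does not contain $\neg$, and $\PA\vdash A\leftrightarrow A^+$.

\begin{lemma}\label{lem:free}
There is an absolute constant $C'$ such that $\PA$ proves: if $\Box_m\bot$ and $|A|\leq m$, then $A^+$ has a derivation of length at most $C'm$ which does not contain $\neg$.
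\end{lemma}

\begin{proof}
All derivations built in this proof avoid $\neg$. The translation $(\cdot)^\ast$ commutes with substitution, preserves free variables and increases length by at most a constant factor. Every translated formula has the form $\nn D$.

From A1 and A2 alone we can derive
\[ D\to\nn\nn D,\qquad \nn\nn\nn D\to\nn D,\qquad (D\to E)\to(\nn\nn D\to\nn\nn E). \]
So fixed schematic derivations give $\nn\nn B^\ast\to B^\ast$ and both implications between $(D\to B)^\ast$ and $D^\ast\to B^\ast$. With A4, A5 and generalisation, they also give both implications between $(\forall xB)^\ast$ and $\forall xB^\ast$.

Apply these implications at the connectives and quantifiers displayed in a scheme. For A1, A2, A4, A5 and Ind, this reduces the translation of an instance to an instance of the same scheme with translated components. For A3, it reduces the translation to
\[ (\nn B^\ast\to\nn D^\ast)\to((\nn B^\ast\to D^\ast)\to B^\ast), \]
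whose antecedents yield $\nn\nn B^\ast$ and hence $B^\ast$. The translation of $\neg\,\zero=\Su\vv$ follows from $H$. The translation of each other basic axiom follows from that axiom by A1, A2 and modus ponens. So, for each axiom $D$, we derive $D^+$ with $O(|D|)$ letters.

Likewise, $O(|D\to B|)$ letters lead from $D^+$ and $(D\to B)^+$ to $B^+$. Since $H$ is closed, $O(|\forall xD|)$ letters lead from $D^+$ to $(\forall xD)^+$.

Now delete repeated lines from the given derivation of $\bot$. Then no line is a major premise twice, so we obtain $\bot^+$ with $O(m)$ letters. This yields $H\to\bot$. Finally, $\bot\to A^\ast$ is an instance of A1.
\end{proof}

\subsection{Two Rosser Sentences}

We take $C$ and $C'$ to be positive integers and define the absolute constants
\[ L:=(6C+1)(C+1)+1,\qquad M:=C'L. \]
For the rest of this section we fix an admissible $M$-biased numbering.

\begin{lemma}\label{lem:key}
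Let $\rho$ be a Rosser sentence containing $\neg$. Let $\psi$ be a sentence of the form $A^+$ with $\PA\vdash\psi\leftrightarrow\rho$. Then $\PA\nvdash\R(\psi)\to\R(\rho)$.
\end{lemma}

\begin{proof}
Suppose $\PA\vdash\R(\psi)\to\R(\rho)$. Put $I(n):=\Box_{Ln}\bot$. We verify the hypothesis of Lemma~\ref{lem:lob} for $I$ in four steps, each of which is a theorem of $\PA$.

First, for large $n$,
\begin{equation}\label{eq:1}
I(n)\wedge\Rfn_{\neg\psi}(n)\to\neg\rho.
\end{equation}
Indeed, by Lemma~\ref{lem:free}, $\psi$ has a derivation $w$ without $\neg$ such that $|w|\leq Mn$. If $\R(\psi)$, then $\R(\rho)$, so $\neg\rho$. Otherwise some derivation $u$ of $\neg\psi$ precedes $w$. By B2 we have $|u|\leq n$. So $\neg\psi$ holds by reflection, and again $\neg\rho$.

Second, for all $k$,
\begin{equation}\label{eq:2}
\Box_k\neg\rho\wedge\Rfn_\rho(6k)\to\rho.
\end{equation}
Indeed, if $\rho$ fails, then $\R(\rho)$. So some derivation $u$ of $\rho$ precedes the given derivation of $\neg\rho$. As $\rho$ contains $\neg$, B1 gives $|u|\leq6k$, and $\rho$ follows by reflection.

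Third, for large $n$,
\begin{equation}\label{eq:3}
\Box_{s(n)}I(n)\to\Box_{(C+1)n}\neg\rho.
\end{equation}
To see this, combine the given derivation of $I(\overline n)$, the derivation of $\Rfn_{\neg\psi}(\overline n)$ from Theorem~\ref{thm:refl}, and the instance of \eqref{eq:1} at $\overline n$. The length is at most $s(n)+Cn$ plus a negligible amount.

Finally, for large $n$,
\begin{equation}\label{eq:4}
\Box_{s(n)}I(n)\to I(n).
\end{equation}
Assume the antecedent, and put $k:=(C+1)n$. By \eqref{eq:3}, there is a derivation of $\neg\rho$ of length at most $k$. By \eqref{eq:star}, the antecedent has a derivation of length polynomial in $s(n)$. Adding the instance of \eqref{eq:3} at $\overline n$, we see that the sentence $\Box_k\neg\rho$ also has a derivation of length polynomial in $s(n)$. Theorem~\ref{thm:refl} provides $\Rfn_\rho(\overline{6k})$ with at most $6Ck$ letters, and the instance of \eqref{eq:2} at $\overline k$ then yields $\rho$. Altogether we obtain a derivation of $\bot$ of length at most $k+6Ck+n=Ln$.

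By \eqref{eq:4} and Lemma~\ref{lem:lob}, $\PA$ proves $I(\overline n)$ for some $n\in\omega$. But this sentence is false.
\end{proof}

\begin{theorem}\label{thm:many}
Every admissible $M$-biased numbering has two Rosser sentences which are not provably equivalent. Moreover, there are sentences $\psi$ and $\rho$ such that
\[ \PA\nvdash\R(\psi\to\rho)\to(\R(\psi)\to\R(\rho)). \]
\end{theorem}

\begin{proof}
By the diagonal lemma, there are sentences $A$ and $B$ with $\PA\vdash A\leftrightarrow\neg\R(A^+)$ and $\PA\vdash B\leftrightarrow\R(\neg B)$. Then $A^+$ and $\rho:=\neg B$ are Rosser sentences. If they were provably equivalent, then so would be $\R(A^+)$ and $\R(\rho)$, contrary to Lemma~\ref{lem:key}.

For the second claim, take $\psi:=\rho^+$. Since $\psi\to\rho$ is provable, $\R(\psi\to\rho)$ is a true $\Sigma_1$-sentence and hence provable. Now apply Lemma~\ref{lem:key} again.
\end{proof}

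By Lemma~\ref{lem:pos}, this proves part (a) of Theorem~\ref{thm:main} for all $c\geq2^{20M}$.

\section{A Monotonic Numbering with a Unique Rosser Sentence}\label{sec:one}

Our construction has two parameters, a formula $\theta(x)$ and an integer $K\geq1$. We will choose $\theta$ so that it expresses the Rosser predicate of the resulting numbering. The reader should keep in mind that strings are numbers, so that both $A\leq n$ and $|A|\leq n$ make sense.

\subsection{The Construction}

A \emph{certificate} for a sentence $\tau$ is a derivation of $\tau\leftrightarrow\neg\theta(\overline\tau)$. Two sentences are \emph{neighbours} if one is the negation of the other. We say that $\tau$ is \emph{$n$-certified} if it has a certificate $e$ such that $2^e\leq n$ and no $e'<e$ is a certificate for a neighbour of $\tau$.

This relation is decidable in polynomial time, and it is preserved when $n$ increases. Two neighbours are never both $n$-certified. If $\tau$ is $n$-certified, then $\tau$, $\neg\tau$ and the certificate are less than $\lambda(n)$ as numbers, and so are their lengths.

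\begin{definition}
Let $w$ be a derivation with last line $A$.
\begin{itemize}
\item $w$ is \emph{exposed} if $A$ is not an axiom and $A\leq|w|$.
\item $w$ is a \emph{trigger} if it is exposed, no proper final sub-string of $w$ is a derivation, and $A$ is $\tau$ or $\neg\tau$ for some $|w|$-certified $\tau$. The trigger is \emph{positive} in the first case and \emph{negative} in the second.
\item $w$ is \emph{special} if it is exposed and the largest exposed derivation among its proper sub-strings exists and is a trigger $\pi$ with $|w|\leq K|\pi|$. We then call $\pi$ the trigger \emph{of} $w$.
\end{itemize}
\end{definition}

Since neighbours are never both certified, no trigger is both positive and negative. We will move each special derivation forward to the position of its trigger.

\begin{center}
\fcolorbox{lightgray}{lightgray}{\begin{minipage}{0.92\textwidth}
If $w$ contains no semicolon, let $\xi(w):=w$. Otherwise we define the \emph{rank} $r(w)$ and a number $j(w)$ as follows.

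\medskip
Suppose $w$ is special, with trigger $\pi$ and last line $A$. Then $r(w):=\pi$. We put $j(w):=|A|$ if $\pi$ is positive and $j(w):=K|\pi|-|A|$ if $\pi$ is negative.

\medskip
Suppose $w$ is not special. Then $r(w)$ is the least string $r$ such that $|w|\leq K|r|$ and every exposed derivation which is a sub-string of $w$ is $\leq r$. We put $j(w):=0$.

\medskip
Use the letters as digits to write $j(w)$ and $w$ in base $13$, each padded to $K|r(w)|+1$ digits. Call the results $J$ and $W$. Then $\xi(w)$ is the string ${;}\,r(w)\,J\,W$.
\end{minipage}}
\end{center}

Thus $\xi$ orders the strings containing a semicolon lexicographically by their \emph{keys} $(r(w),j(w),w)$. We always have $r(w)\leq w$. If $w$ is special, then $r(w)<w$ and $j(w)>0$. If $w$ is exposed and not special, then $r(w)=w$.

\begin{lemma}\label{lem:adm}
For all $\theta$ and $K$, the numbering $\xi$ is admissible.
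\end{lemma}

\begin{proof}
We compute ranks in polynomial time by inspecting all sub-strings. A code containing a semicolon determines $w$ through its block $W$, and we can test membership in the range by recomputing $\xi(w)$. Moreover, $|w|\leq|\xi(w)|\leq(2K+4)|w|$. This gives injectivity, N2 and N3.

For N1, let $u$ be a proper sub-string of $w$. If $u$ contains no semicolon, then $\xi(u)=u<w\leq\xi(w)$. Suppose $u$ contains one. Whether or not $w$ is special, we have $|u|\leq K|r(w)|$, and every exposed derivation which is a sub-string of $u$ is $\leq r(w)$. So, if $u$ is special, then $r(u)<u\leq r(w)$. If $u$ is not special, then $r(u)\leq r(w)$, $j(u)=0$ and $u<w$. In both cases $u$ has the smaller key.
\end{proof}

The definition of $\xi$ is uniform in $\theta$. So, for each $K$, the diagonal lemma provides a $\theta$ such that
\[ \PA\vdash\forall x\,(\theta(x)\leftrightarrow\R(x)), \]
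where $\R$ is the Rosser predicate of the numbering built from $\theta$ and $K$. From now on $\theta$ is chosen in this way. We fix the value of $K$ after Lemma~\ref{lem:cont}.

\subsection{The Verification}

We use the following formul{\ae}.
\begin{itemize}
\item $\sigma$: there is a trigger, and the $<$-least trigger is positive.
\item $Q(n)$: no $n$-certified $\tau$ satisfies $\Box_n\tau$ or $\Box_n\neg\tau$.
\item $\Lambda(k)$: for all $m\geq k$ with $Q(m)$ and all $m$-certified $\tau$, we have $\theta(\tau)\leftrightarrow\sigma$.
\end{itemize}
Our goal is to prove $\Lambda(\overline k)$ in $\PA$ for some $k$.

\begin{lemma}\label{lem:quiet}
$\PA$ proves that $\Box_{5Cn}Q(n)$ for large $n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:refl}, it suffices to show in $\PA$ that, for large $n$,
\[ \Rfn_\theta(2n)\wedge\Rfn_{\neg\theta}(2n)\to Q(n). \]
Assume the antecedent, and let $\tau$ be $n$-certified. Using the certificate, we see that $\Box_n\tau$ implies $\Box_{2n}\neg\theta(\tau)$, and that $\Box_n\neg\tau$ implies $\Box_{2n}\theta(\tau)$. Hence
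\begin{equation}\label{eq:5}
\Box_n\tau\to\neg\R(\tau)\qquad\text{and}\qquad\Box_n\neg\tau\to\R(\tau).
\end{equation}

Suppose $Q(n)$ fails. Let $\pi$ be the $<$-least derivation of $\tau$ or $\neg\tau$ for any $n$-certified $\tau$, so that $|\pi|\leq n$. By minimality, no trigger is less than $\pi$. Hence $\pi$ is not special, and its key is at most $(\pi,0,\pi)$. It follows that $\pi$ precedes every special derivation.

Let $A'$ be the one of $\tau,\neg\tau$ which is not the last line of $\pi$. By \eqref{eq:5}, every derivation $u$ of $A'$ has length greater than $n$. In particular, $A'$ is not an axiom, and every such $u$ is exposed. So $u$ is either special or of rank $u>\pi$. Thus $\pi$ precedes all derivations of $A'$. If $\pi$ derives $\tau$, we get $\R(\tau)$. If it derives $\neg\tau$, we get $\neg\R(\tau)$. Both contradict \eqref{eq:5}.
\end{proof}

The next lemma uses a derivation of $\Lambda(\overline k)$ to produce special derivations.

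\begin{lemma}\label{lem:cont}
There is an absolute constant $K_0$ such that $\PA$ proves the following for large $k$. Suppose $\Box_k\Lambda(k)$. Let $\pi$ be a trigger of length $n\geq k$, and let $\tau$ be $n$-certified. Let $B$ be $\tau$ if $\pi$ is positive and $\neg\tau$ if $\pi$ is negative, and suppose $B$ is not an axiom. Then $B$ has an exposed derivation $w$ with $|w|\leq K_0n$ such that $\pi$ is the largest exposed derivation among the proper sub-strings of $w$.
\end{lemma}

\begin{proof}
Let $A$ be the last line of $\pi$, and put $\lambda:=\lambda(n)$.

\emph{Step 1: a derivation of $A\to B$.} Write down derivations of $\Lambda(\overline k)$ and $Q(\overline n)$. By Lemma~\ref{lem:quiet}, this takes at most $(5C+1)n$ letters. Let $\tau'$ be any $n$-certified sentence. By Lemma~\ref{lem:compl}, negligibly many further letters verify that $k\leq n$ and that $\tau'$ is $n$-certified. This yields $\theta(\overline{\tau'})\leftrightarrow\sigma$, and the certificate then yields $\tau'\leftrightarrow\neg\sigma$. Do this for $\tau$ and for the certified sentence belonging to $\pi$. The two are thereby shown equivalent, so we obtain a derivation $\delta$ of $A\to B$ with $|\delta|\leq(5C+2)n$.

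We may assume that $\delta$ has no repeated lines. Then at most $13^{\lambda/8+1}=O(\sqrt n)$ of its lines are shorter than $\lambda/8$. So $\delta$ has $O(n/\lambda)$ lines. Here and below, the implied constants are absolute.

\emph{Step 2: removing short lines.} Let $P$ be a closed instance of A1 with $\lambda\leq|P|=O(\lambda)$. As in the proof of the deduction theorem, replace each line $D$ of $\delta$ by three lines.
\begin{itemize}
\item If $D$ is an axiom, write $D$, $D\to(P\to D)$ and $P\to D$.
\item If $D$ comes from $E$ and $E\to D$, write the relevant instance of A2, then $(P\to E)\to(P\to D)$ and $P\to D$.
\item If $D=\forall xE$ comes from $E$, write $\forall x(P\to E)$, the relevant instance of A5 and $P\to D$.
\end{itemize}
No line of $\delta$ is a major premise twice. So the result has length $O(|\delta|)+O(\lambda\cdot n/\lambda)=O(n)$.

Now let $w$ consist of the lines of $\pi$, the lines just described, and then
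\begin{itemize}
\item $A\to(P\to A)$ and $P\to A$,
\item three lines leading from $P\to A$ and $P\to(A\to B)$ to $P\to B$, as above,
\item the axiom $P$,
\item $\forall zA$, where the variable $z$ is one letter longer than the string written so far,
\item $B$.
\end{itemize}
This is a derivation of length at most $K_0n$, for an absolute $K_0$. It is exposed, since $B\leq n$ and $B$ is not an axiom. Call the lines between $\pi$ and the final $B$ the \emph{middle} lines. Each of them is an axiom or has length at least $\lambda$.

\emph{Step 3: the exposed sub-strings.} The derivation $\pi$ is exposed. Let $u$ be any exposed derivation which is a proper sub-string of $w$. Then $u$ consists of consecutive lines of $w$. It cannot end with a middle line, because a line of length at least $\lambda$ is, as a number, at least $13^{\lambda-1}>K_0n$.

Suppose $u$ ends with the final $B$. As $B$ is not an axiom, $u$ includes the line $\forall zA$. No axiom begins with $\forall$, and $z$ occurs in no earlier line. So this line must be obtained by generalisation from an earlier line $A$ of $u$. Now $A$ is not an axiom and $|A|<\lambda$, so $A$ is not a middle line. Hence $u$ begins inside $\pi$, and its part inside $\pi$ is a derivation which is a final sub-string of $\pi$. As $\pi$ is a trigger, that part is all of $\pi$. This gives $u=w$, a contradiction.

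Thus $u$ is a sub-string of $\pi$, and $u\leq\pi$.
\end{proof}

The constant $K_0$ depends neither on $K$ nor on $\theta$; only the threshold for $k$ does. We now put $K:=K_0$. The derivation $w$ of Lemma~\ref{lem:cont} is then special, with trigger $\pi$.

\begin{lemma}\label{lem:premise}
$\PA$ proves that $\Box_k\Lambda(k)\to\Lambda(k)$ for large $k$.
\end{lemma}

\begin{proof}
We reason in $\PA$. Suppose $\Box_k\Lambda(k)$. Let $m\geq k$ satisfy $Q(m)$, and let $\tau$ be $m$-certified. By $Q(m)$, all triggers and all derivations of $\tau$ or $\neg\tau$ are longer than $m$. So neither $\tau$ nor $\neg\tau$ is an axiom, and every derivation of either is exposed. Moreover, the shortest final sub-string of such a derivation which is itself a derivation is a trigger.

If there is no trigger, it follows that $\tau$ has no derivation. Then $\R(\tau)$ and $\sigma$ both fail.

Otherwise, let $\pi$ be the least trigger and $n:=|\pi|>m$. Then $\tau$ is $n$-certified. Let $B$ and $w$ be as in Lemma~\ref{lem:cont}, and let $B'$ be the other one of $\tau,\neg\tau$. We claim that $w$ precedes every derivation $u$ of $B'$.

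Since $u$ contains a trigger, we have $u\geq\pi$. Also $u\neq\pi$, for otherwise $\pi$ would be both positive and negative. If $u$ is not special, then $r(u)=u>\pi=r(w)$. If $u$ is special, then $r(u)$ is a trigger, so $r(u)\geq\pi$. It remains to consider a special $u$ with trigger $\pi$. If $\pi$ is positive, then
\[ j(w)=|\tau|<|\neg\tau|=j(u). \]
If $\pi$ is negative, then
\[ j(w)=Kn-|\neg\tau|<Kn-|\tau|=j(u). \]
This proves the claim. So $\R(\tau)$ holds iff $B=\tau$, that is, iff $\sigma$ holds.
\end{proof}

\begin{theorem}\label{thm:one}
Every Rosser sentence for $\xi$ is provably equivalent to $\neg\sigma$.
\end{theorem}

\begin{proof}
We have $s(k)\leq k$ for large $k$. So, by Lemmas~\ref{lem:premise} and~\ref{lem:lob}, $\PA\vdash\Lambda(\overline k)$ for some $k\in\omega$.

The sentences which have a certificate are exactly the Rosser sentences. They are all true, so no two of them are neighbours. Hence any Rosser sentence $\rho$ is $m$-certified for some $m\geq k$. As Rosser sentences are independent, $Q(m)$ is true. Both facts are decidable, and so provable in $\PA$. Thus $\PA\vdash\theta(\overline\rho)\leftrightarrow\sigma$, whence $\PA\vdash\rho\leftrightarrow\neg\sigma$.
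\end{proof}

Together with Lemma~\ref{lem:adm}, this proves part (b) of Theorem~\ref{thm:main}.

\begin{remark}
Rosser sentences are also often defined in the dual form $\rho\leftrightarrow\R'(\rho)$, where $\R'(A)$ says that some derivation of $\neg A$ precedes all derivations of $A$. Theorem~\ref{thm:main} holds for this form too.

For (a), suppose $\psi=A^+$ and $\rho=\neg B$ are equivalent fixed points of $\R'$. If $\psi$ holds, then some derivation of $\neg\psi$ precedes any given derivation of $\psi$. If $\rho$ fails, then some derivation of $\rho$ precedes any given derivation of $\neg\rho$. These facts give \eqref{eq:1} and \eqref{eq:2}, and the rest of the proof of Lemma~\ref{lem:key} is unchanged.

For (b), let $\theta$ express $\R'$, let certificates derive $\tau\leftrightarrow\theta(\overline\tau)$, and let $\sigma$ say that the least trigger exists and is negative. The fixed points are now all false, and the same proof shows that each is equivalent to $\sigma$.
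\end{remark}

\section{Summary and Perspectives}

We have seen that fixing the axioms, the calculus and the usual proof predicate does not determine whether Rosser sentences are unique. It does not help to require in addition that the numbering be monotonic, efficient and of linear size. Nor does it help to fix the codes of all terms and formul{\ae}, since the numbering $\mathfrak g_M$ of Example~\ref{ex:repeat} and the numbering $\xi$ of Section~\ref{sec:one} both agree with $\mathfrak g$ on these.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Numbering & Admissible & Equals $\mathfrak g$ on formul{\ae} & Rosser sentences\\
\hline
$\mathfrak p_c$, $c\geq2^{20M}$ & yes & no & not unique\\
$\mathfrak g_M$ & yes & yes & not unique\\
$\xi$ & yes & yes & unique\\
\hline
\end{tabular}
\end{center}

Consequently, a proof of either answer for $\mathfrak g$ itself would have to use more about the codes of derivations than admissibility provides. We leave the following questions open.
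\begin{enumerate}[A.]
\item Are Rosser sentences unique for $\mathfrak g$, or for the formalisms of Kleene and Shoenfield?
\item Does $\mathfrak p_c$ have inequivalent Rosser sentences for every $c\geq13$?
\item Is there a familiar coding of sequences for which Rosser sentences are unique?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem[Arai(1990)]{Arai}
Arai, T. (1990). Derivability conditions on Rosser's provability predicates. \emph{Notre Dame Journal of Formal Logic}, 31:487--497.

\bibitem[Bernardi and Montagna(1984)]{BM}
Bernardi, C. and Montagna, F. (1984). Equivalence relations induced by extensional formulae: classification by means of a new fixed point property. \emph{Fundamenta Mathematicae}, 124:221--233.

\bibitem[Blanck(2006)]{Blanck}
Blanck, R. (2006). \emph{On Rosser sentences and proof predicates}. Department of Philosophy, University of G\"oteborg.

\bibitem[Buss(1986)]{Buss}
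Buss, S.~R. (1986). \emph{Bounded Arithmetic}. Bibliopolis, Naples.

\bibitem[Critch(2016)]{Critch}
Critch, A. (2016). Parametric bounded L\"ob's theorem and robust cooperation of bounded agents. arXiv:1602.04184.

\bibitem[Grabmayr and Visser(2023)]{GV}
Grabmayr, B. and Visser, A. (2023). Self-reference upfront: a study of self-referential G\"odel numberings. \emph{The Review of Symbolic Logic}, 16:385--424.

\bibitem[Guaspari and Solovay(1979)]{GS}
Guaspari, D. and Solovay, R.~M. (1979). Rosser sentences. \emph{Annals of Mathematical Logic}, 16:81--99.

\bibitem[Kleene(1952)]{Kleene}
Kleene, S.~C. (1952). \emph{Introduction to Metamathematics}. North-Holland, Amsterdam.

\bibitem[Kolmogorov(1925)]{Kolmogorov}
Kolmogorov, A.~N. (1925). On the principle of excluded middle (in Russian). \emph{Matematicheskii Sbornik}, 32:646--667.

\bibitem[Kraj\'{\i}\v{c}ek(1989)]{Krajicek}
Kraj\'{\i}\v{c}ek, J. (1989). On the number of steps in proofs. \emph{Annals of Pure and Applied Logic}, 41:153--178.

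\bibitem[Kreisel and Takeuti(1974)]{KT}
Kreisel, G. and Takeuti, G. (1974). Formally self-referential propositions for cut free classical analysis and related systems. \emph{Dissertationes Mathematicae}, 118.

\bibitem[Kurahashi(2019)]{Kurahashi}
Kurahashi, T. (2019). Rosser provability and the second incompleteness theorem. arXiv:1902.06863.

\bibitem[Matiyasevich(1993)]{Mat}
Matiyasevich, Yu.~V. (1993). \emph{Hilbert's Tenth Problem}. MIT Press, Cambridge, MA.

\bibitem[Mendelson(1997)]{Mendelson}
Mendelson, E. (1997). \emph{Introduction to Mathematical Logic}. Chapman \& Hall, London, fourth edition.

\bibitem[Montagna(1979)]{Montagna}
Montagna, F. (1979). On the formulas of Peano arithmetic which are provably closed under modus ponens. \emph{Bollettino della Unione Matematica Italiana B}, 16:196--211.

\bibitem[Pudl\'ak(1986)]{Pudlak86}
Pudl\'ak, P. (1986). On the length of proofs of finitistic consistency statements in first order theories. In \emph{Logic Colloquium '84}, pages 165--196. North-Holland, Amsterdam.

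\bibitem[Pudl\'ak(1987)]{Pudlak87}
Pudl\'ak, P. (1987). Improved bounds to the length of proofs of finitistic consistency statements. In \emph{Logic and Combinatorics}, Contemporary Mathematics 65, pages 309--331. American Mathematical Society.

\bibitem[Pudl\'ak(1998)]{Pudlak98}
Pudl\'ak, P. (1998). The lengths of proofs. In \emph{Handbook of Proof Theory}, pages 547--637. Elsevier, Amsterdam.

\bibitem[Rosser(1936)]{Rosser}
Rosser, J.~B. (1936). Extensions of some theorems of G\"odel and Church. \emph{The Journal of Symbolic Logic}, 1:87--91.

\bibitem[Shavrukov(1991)]{Shavrukov}
Shavrukov, V.~Yu. (1991). On Rosser's provability predicate. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 37:317--330.

\bibitem[Shoenfield(1967)]{Shoenfield}
Shoenfield, J.~R. (1967). \emph{Mathematical Logic}. Addison-Wesley, Reading, MA.

\bibitem[Smory\'nski(1985)]{Smorynski}
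Smory\'nski, C. (1985). \emph{Self-Reference and Modal Logic}. Springer, New York.

\bibitem[Solovay(2003)]{Solovay}
Solovay, R.~M. (2003). Rosser sentences. Posting to the FOM list, 18 July 2003. \url{https://cs.nyu.edu/pipermail/fom/2003-July/007058.html}.

\bibitem[Wilkie and Paris(1987)]{WP}
Wilkie, A.~J. and Paris, J.~B. (1987). On the scheme of induction for bounded arithmetic formulas. \emph{Annals of Pure and Applied Logic}, 35:261--302.

\end{thebibliography}

\end{document}
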